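\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ml}{\mathrm{SL}}
\newcommand{\mlp}{\mathrm{SL}^{+}}
\newcommand{\ma}{\mathrm{SA}}
\newcommand{\map}{\mathrm{SA}^{+}}
\newcommand{\mt}{\mathrm{ST}}
\newcommand{\ha}{\mathrm{HA}}
\newcommand{\hr}[3]{\{{#1}\cdot{#2}\cdot{#3}\}}
\newcommand{\pair}[1]{\langle{#1}\rangle}
\newcommand{\sr}{\;\mathrm{sr}\;}
\newcommand{\imp}{\Rightarrow}
\newcommand{\pimp}{\twoheadrightarrow}
\newcommand{\pure}{\vdash_p}
\newcommand{\com}{\mathsf{Com}}
\newcommand{\unit}{\mathsf{skip}}
\newcommand{\dflt}{\mathsf{default}}
\newcommand{\ite}[3]{\mathsf{if}\;{#1}\;\mathsf{then}\;{#2}\;\mathsf{else}\;{#3}}
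\newcommand{\elim}{\mathsf{elim}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\jmp}{\mathsf{J}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\Ok}{\mathrm{Ok}}
\newcommand{\On}{\mathrm{On}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\code}[1]{\ulcorner{#1}\urcorner}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Stateful programs as proofs]{Stateful programs as proofs:\\ A characterisation theorem for realizability with abstract Hoare triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Program extraction, modified realizability, Hoare triples, state monad, completeness}

\begin{abstract}
Powell's logic $\ml$ extends first-order logic with Hoare triples over an abstract state, and his soundness theorem extracts from each proof a functional/imperative program that realizes its conclusion. We determine exactly which sequents have such a realizer. We add five axiom schemes and one rule to $\ml$, without changing its language. Over any theory of the state, a sequent is derivable in the resulting system if and only if some program realizes it in every model, and also if and only if some program provably realizes it in a classical metatheory with choice. None of the six principles can be dropped. The proof executes a realizer against a most general environment, whose choices are stored in the state. We then extend the result to stateful arithmetic, where programs contain recursion in all finite types and while loops. There the characterisation is relative to the true negated formulas, as it has to be, and uses one additional, computable state predicate.
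\end{abstract}

\maketitle

\section{Introduction}

A realizability interpretation usually comes with two theorems. The soundness theorem turns proofs into programs. The characterisation theorem says which statements have a program at all, and so tells us how far soundness can be pushed. For Kreisel's modified realizability the second theorem is due to Troelstra: over arithmetic in all finite types, the interpretation is axiomatised by choice and independence of premise \cite{Tro73}.

Powell \cite{Pow24} has developed a form of modified realizability for imperative programs. His logic $\ml$ has sequents $\Gamma\vdash\hr{\alpha}{A}{\beta}$, in which $\alpha$ and $\beta$ describe an abstract state before and after a witness for $A$ is computed. His main theorem extracts from each derivation a realizer in a call-by-value language $\mt$. He makes no claim of completeness, and the converse does fail. For instance, a program may call a procedure without knowing whether its assumptions hold, and inspect the state afterwards. No rule of $\ml$ accounts for this.

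In this paper we close the gap. We define a system $\mlp$ by adding five axiom schemes and one rule to $\ml$, and extend the soundness theorem to it. Our main result, Theorem \ref{thm:main}, is that no further extension is possible: \emph{over an arbitrary theory of the state, a sequent is derivable in $\mlp$ exactly when it is realized by a term of $\mt$}. It makes no difference whether realizers are required to be provably correct, in a classical metatheory with choice, or merely correct in all set-theoretic models. The six principles are independent. Theorem \ref{thm:arith} gives the corresponding result for Powell's stateful arithmetic.

Troelstra's argument is not available to us, because it expresses the realizability relation inside the logic, and $\ml$ has neither function variables nor state variables. (On the difficulty of analysing modified realizability in first-order terms, see \cite{Oos04}.) What helps instead is the state. Since it is abstract, it may contain a list of instructions telling the realizers of the hypotheses what to answer. A correct program must therefore survive every sequence of answers that the hypotheses permit, and this turns out to be a first-order condition.

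We know of no earlier converse to Powell's theorem. Other work on monadic and effectful realizability \cite{Bir12,CGKM25} concentrates on soundness. Completeness theorems are known for program logics with higher-order functions and state, notably that of Honda, Yoshida and Berger \cite{HYB05}, but there the assertions can name functions and describe their evaluation. Constable and Bickford \cite{CB14} recover intuitionistic proofs from uniform realizers, in a stateless setting where atomic formulas have arbitrary types of evidence.

We borrow several techniques. Running a program against opaque, demonic functions comes from higher-order symbolic execution \cite{TV12,NV15}, and our patterns are those of focusing \cite{Zei08}. Our termination argument is Tait's method in the $\top\top$-form of Lindley and Stark \cite{LS05}. The role of double negation shift in Glivenko's theorem is classical (see \cite{Esp13}), and stable atoms are combined with independence of premise in inquisitive logic \cite{CR11}.

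Two limits should be stated. We do not characterise provable realizability in metatheories without choice, although everything realizable there is derivable in $\mlp$. And for arithmetic, completeness is relative in the sense of Cook \cite{Coo78}, and derivations use one auxiliary state predicate.

\subsubsection*{Overview of the paper}
After recalling Powell's framework in Section \ref{sec:prelim}, we present:
\begin{itemize}
\item the system $\mlp$ and its soundness theorem (Section \ref{sec:plus});
\item a proof that $\mlp$ derives all true negations (Section \ref{sec:classical});
\item a symbolic operational semantics for $\mt$, with an induction principle (Section \ref{sec:symbolic});
\item the characterisation theorem and the independence of the new principles (Section \ref{sec:complete});
\item the extension to arithmetic (Section \ref{sec:arith}).
\end{itemize}
Open questions are collected in Section \ref{sec:future}.

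\section{The systems $\ml$ and $\mt$: Logic and programs with state}\label{sec:prelim}

The systems and the realizability relation in this section are those of \cite{Pow24}.

\subsection{The logic}
Fix a countable first-order signature with a constant $c$, together with some state predicate symbols. \emph{State formulas} $\alpha,\beta,\ldots$ are propositional combinations of state predicates applied to first-order terms. \emph{Main formulas} $A$ and \emph{triples} $T$ are given by
\[
A::=Q\mid A\wedge A\mid A\vee A\mid\exists x\,A\mid A\imp T\mid\forall x\,T,\qquad T::=\hr{\alpha}{A}{\beta},
\]
where $Q$ is \emph{atomic}, that is, $\top$, $\bot$ or an ordinary predicate $P(\vec t\,)$. We call $A\imp T$ and $\forall x\,T$ \emph{function formulas}. Sequents have the form $\Gamma\vdash T$ for a finite set $\Gamma$ of main formulas. The rules are in Figure \ref{fig:sl}, where $\vdash_H$ is classical propositional derivability from the state axioms.

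\begin{figure}[ht]
\small
\begin{gather*}
\hr{\alpha}{A}{\alpha}\ \ (A\in\Gamma\text{ or }A=\top)\qquad
\frac{\hr{\alpha}{\bot}{\beta}}{\hr{\alpha}{A}{\gamma}}\,\bot E\qquad
\frac{\hr{\alpha}{A}{\beta}\quad\hr{\beta}{B}{\gamma}}{\hr{\alpha}{A\wedge B}{\gamma}}\,\wedge I\\[1mm]
\frac{\hr{\alpha}{A_0\wedge A_1}{\beta}}{\hr{\alpha}{A_i}{\beta}}\,\wedge E\qquad
\frac{\hr{\alpha}{A_i}{\beta}}{\hr{\alpha}{A_0\vee A_1}{\beta}}\,\vee I\qquad
\frac{\hr{\alpha}{A[t/x]}{\beta}}{\hr{\alpha}{\exists x\,A}{\beta}}\,\exists I\\[1mm]
\frac{\hr{\alpha}{A\vee B}{\beta}\quad A\vdash\hr{\beta}{C}{\gamma}\quad B\vdash\hr{\beta}{C}{\gamma}}{\hr{\alpha}{C}{\gamma}}\,\vee E\qquad
\frac{\hr{\alpha}{\exists x\,A}{\beta}\quad A[y/x]\vdash\hr{\beta}{C}{\gamma}}{\hr{\alpha}{C}{\gamma}}\,\exists E\\[1mm]
\frac{A\vdash T}{\hr{\gamma}{A\imp T}{\gamma}}\,{\imp}I\qquad
\frac{\hr{\alpha}{A\imp\hr{\gamma}{B}{\delta}}{\beta}\quad\hr{\beta}{A}{\gamma}}{\hr{\alpha}{B}{\delta}}\,{\imp}E\\[1mm]
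\frac{T[y/x]}{\hr{\gamma}{\forall x\,T}{\gamma}}\,\forall I\qquad
\frac{\hr{\alpha}{\forall x\,\hr{\beta}{A}{\gamma}}{\beta[t/x]}}{\hr{\alpha}{A[t/x]}{\gamma[t/x]}}\,\forall E\\[1mm]
\frac{\alpha\vdash_H\beta\quad\hr{\beta}{A}{\gamma}\quad\gamma\vdash_H\delta}{\hr{\alpha}{A}{\delta}}\,cons\qquad
\frac{\vdash_H\alpha\vee\beta\quad\hr{\alpha\wedge\gamma}{A}{\delta}\quad\hr{\beta\wedge\gamma}{A}{\delta}}{\hr{\gamma}{A}{\delta}}\,cond
\end{gather*}
\caption{The rules of $\ml$, with the common context $\Gamma$ suppressed. In $\forall I$, $y$ is not free in $\Gamma$ or $\forall x\,T$. In $\exists E$, $y$ is not free in $\Gamma$, $\exists x\,A$, $C$, $\alpha$, $\beta$ or $\gamma$.}\label{fig:sl}
\end{figure}

A \emph{theory} $\Delta$ supplies state axioms and main axioms. We read these schematically, so that derivability is closed under weakening and substitution. A main axiom $A_1,\ldots,A_n\vdash T$ is then interderivable with $\vdash\hr{\eps}{F}{\eps}$ for $F=(A_1\wedge\dots\wedge A_n\imp T)$. We may therefore take $\Delta$ to consist of a set $\Delta_H$ of state formulas and a set $\Delta_S$ of function formulas. Each instance $\alpha$ of the former gives an axiom $\vdash_H\alpha$, and each instance $F$ of the latter gives axioms $\Gamma\vdash\hr{\eps}{F}{\eps}$.

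\subsection{The term calculus}
The types of $\mt$ are built from a domain type $D$ and a command type $\com$. With $S$ the type of states, they are interpreted by $[D]=D$, $[\com]=1$ and
\[
[X\times Y]=[X]\times[Y],\quad[X+Y]=\mathrm{Bool}\times[X]\times[Y],\quad[X\to Y]=[X]\to S\to[Y]\times S .
\]
The terms, with the evident typing rules, are
\[
e::=x\mid\unit\mid\dflt_X\mid f\mid c_F\mid e\circ e\mid p_ie\mid\iota_ie\mid\elim\,e\,e\,e\mid\lambda x.e\mid e\,e\mid\ite{\alpha}{e}{e}.
\]
A term $e:X$ denotes a map $[e]:S\to[X]\times S$, defined by call-by-value evaluation from left to right. Here $\circ$ is pairing, $p_i$ is projection, $\dflt_X$ returns a canonical element, and $\iota_i$ is injection, with the canonical element in the unused component. The term $\elim\,e\,e_0\,e_1$ evaluates $e$ and applies $e_0$ or $e_1$ to its content, according to the tag. The conditional tests $\alpha$ in the current state. Function symbols $f$ do not affect the state.

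For each $F\in\Delta_S$, with free variables among $x_1,\ldots,x_n$ ($n\geq1$), there is a constant $c_F:D^n\to\tau(F)$, with $\tau$ as below. Applied to $\vec d$, it returns an element $k_F(\vec d\,)$ and leaves the state unchanged.

\subsection{Realizability and truth}
Formulas are given types by $\tau(Q)=\com$, $\tau(A\wedge B)=\tau(A)\times\tau(B)$, $\tau(A\vee B)=\tau(A)+\tau(B)$, $\tau(\exists x\,A)=D\times\tau(A)$, $\tau(A\imp\hr{\alpha}{B}{\beta})=\tau(A)\to\tau(B)$ and $\tau(\forall x\,\hr{\alpha}{A}{\beta})=D\to\tau(A)$. The relation $a\sr A$, for $a:[\tau(A)]$, is defined as follows:
\begin{itemize}
\item $a\sr Q$ iff $Q$ holds, and $\pair{a,b}\sr A\wedge B$ iff $a\sr A$ and $b\sr B$;
\item $\pair{i,a_0,a_1}\sr A_0\vee A_1$ iff $a_i\sr A_i$, and $\pair{d,a}\sr\exists x\,A$ iff $a\sr A[d/x]$;
\item $g\sr(A\imp T)$ iff $ga\sr T$ whenever $a\sr A$, and $g\sr\forall x\,T$ iff $gd\sr T[d/x]$ for all $d$.
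\end{itemize}
Here a pair $\pair{a,\pi'}$ is \emph{correct} for $T=\hr{\alpha}{A}{\beta}$ if $a\sr A$ and $\beta$ holds at $\pi'$, and $u\sr T$ means that $u\pi$ is correct for $T$ whenever $\alpha$ holds at $\pi$. A term $e$ \emph{realizes} $A_1,\ldots,A_n\vdash T$ if its free variables are $z_i:\tau(A_i)$ and variables of type $D$, and $[e]\sr T$ holds for all values of the variables such that $z_i\sr A_i$ for each $i$.

Powell formalises this in a many-sorted theory $S^\omega$ of typed $\lambda$-terms, to which he allows strong axioms to be added. We write $S^\omega_c+\Lambda_\Delta$ for $S^\omega$ with classical logic, choice in all types, and axioms saying that $\Delta_H$ holds at all states and that $k_F(\vec x)\sr F$ for $F\in\Delta_S$.

\begin{thm}[{Powell \cite[Theorem 5.4]{Pow24}}]\label{thm:powell}
Every sequent derivable in $\ml+\Delta$ is realized by a term of $\mt$, provably in $S^\omega_c+\Lambda_\Delta$. The proof realizes each axiom, and turns realizers for the premises of each rule into a realizer for its conclusion.
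\end{thm}

A \emph{structure} $M$ consists of nonempty sets $D$ and $S$ and interpretations of all symbols, an $n$-ary state predicate being a subset of $D^n\times S$. Types have their full set-theoretic meaning. The triple $\hr{\alpha}{A}{\beta}$ is \emph{true} if either no state satisfies $\alpha$, or $A$ is true and some state satisfies $\beta$. Truth of main formulas is otherwise classical; this is the embedding of \cite[Definition 4.4]{Pow24}.

\begin{lem}\label{lem:truth}
In any structure, a main formula with parameters is true iff it has a realizer.
\end{lem}
\begin{proof}
Induction on formulas. A true triple is realized by a constant function, and a realized triple is true. For $\forall$ we use choice.
\end{proof}

We call $M$ a \emph{model} if, under all assignments, $\Delta_H$ holds at all states and $\Delta_S$ is true. We write $\Gamma\models A$ for consequence over all models and assignments. An \emph{implementation} in $M$ is a family of functions $k_F$ with $k_F(\vec d\,)\sr F[\vec d/\vec x]$. A term realizes a sequent \emph{in $M$} if it does so for every implementation.

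\section{The system $\mlp$: Six additional principles}\label{sec:plus}

For main formulas $A$ and $B$ we abbreviate
\begin{gather*}
A\to B:=A\imp\hr{\top}{B}{\top},\qquad\neg A:=A\to\bot,\qquad\forall x\,A:=\forall x\,\hr{\top}{A}{\top},\\
\Diamond\alpha:=\neg(\top\imp\hr{\alpha}{\bot}{\top}),\qquad\jmp\alpha:=\top\imp\hr{\top}{\top}{\alpha}.
\end{gather*}
The first three have their usual truth conditions. Both $\Diamond\alpha$ and $\jmp\alpha$ are true iff some state satisfies $\alpha$, but a realizer of $\jmp\alpha$ must move to such a state. The letter $N$ always denotes a \emph{negation}, that is, a formula $\neg A$. Note that $\neg A$ is realized by every element if $A$ has no realizer, and by none otherwise.

\begin{defi}
The formula $N\rhd A$ is obtained by pushing the premise $N$ into $A$. The operation $N\rhd{-}$ commutes with $\wedge$, $\vee$ and $\exists$, and with bound variables chosen not free in $N$,
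\begin{gather*}
N\rhd Q:=N\to Q,\qquad N\rhd(A\imp T):=(N\wedge A)\imp T,\\
N\rhd\forall x\,\hr{\alpha}{A}{\beta}:=\forall x\,\hr{\alpha}{N\imp\hr{\alpha}{A}{\beta}}{\alpha}.
\end{gather*}
The system $\mlp$ is $\ml$ together with Figure \ref{fig:plus}.
\end{defi}

\begin{figure}[ht]
\begin{gather*}
(abs)\ \ \Gamma\vdash\hr{\bot}{\bot}{\bot}\qquad
(wit)\ \ \Gamma\vdash\hr{\alpha}{\Diamond\alpha}{\alpha}\qquad
(jump)\ \ \Gamma,\Diamond\alpha\vdash\hr{\top}{\neg\neg\jmp\alpha}{\top}\\[1mm]
(stab)\ \ \Gamma,\neg\neg Q\vdash\hr{\alpha}{Q}{\alpha}\qquad
(dns)\ \ \Gamma,\forall x\,\neg\neg A\vdash\hr{\top}{\neg\neg\forall x\,A}{\top}\\[1mm]
\frac{\Gamma,N\vdash\hr{\alpha}{A}{\beta}\qquad\Gamma,N\rhd A\vdash\hr{\beta}{C}{\gamma}\qquad\Gamma,\neg N\vdash\hr{\neg\beta}{C}{\gamma}}{\Gamma\vdash\hr{\alpha}{C}{\gamma}}\ (ip)
\end{gather*}
\caption{The additional principles of $\mlp$, for $Q$ atomic and $N$ a negation.}\label{fig:plus}
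\end{figure}

The first three axioms concern the state. No state satisfies $\bot$, the current state witnesses whatever it satisfies, and if a state exists then so does a function that moves to it. The next two are stability of atoms and double negation shift. The rule is a stateful form of independence of premise. We may run a program that assumes $N$ without knowing whether $N$ holds, and then test its postcondition. If the test fails, we have learnt that $N$ is false.

\begin{exa}[A call with an unknown premise]
Let $\Gamma$ consist of $N\imp\hr{\top}{\exists x\,P(x)}{q}$ and $\jmp q$, with $x$ not free in $N$. Then $\mlp$ derives
\[
\Gamma\vdash\hr{\top}{\exists x\,(N\to P(x))}{q}
\]
by $(ip)$ with $A=\exists x\,P(x)$ and $\beta=q$. The first premise uses the first hypothesis, the second is an axiom, and the third uses $\jmp q$ and the witness $c$. The program calls the first procedure, and repairs the state if $q$ fails. The sequent is not derivable in $\ml$ in general, since erasing all state formulas would give an intuitionistic proof of independence of premise.
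\end{exa}

\begin{thm}[Soundness]\label{thm:sound}
Every sequent derivable in $\mlp+\Delta$ is realized by a term of $\mt$, provably in $S^\omega_c+\Lambda_\Delta$.
\end{thm}
\begin{proof}
We add the new cases to the induction behind Theorem \ref{thm:powell}. All five axioms are realized by $\dflt$.
\begin{itemize}
\item $(abs)$ is vacuous. For $(stab)$, if $\neg\neg Q$ has a realizer then $Q$ holds.
\item $(wit)$ If $\alpha$ holds at the current state, then $\top\imp\hr{\alpha}{\bot}{\top}$ has no realizer.
\item $(jump)$ If $\Diamond\alpha$ has a realizer, then some state $\pi_0$ satisfies $\alpha$. So $\lambda z,\pi.\pair{(),\pi_0}$ realizes $\jmp\alpha$.
\item $(dns)$ If the hypothesis has a realizer, then $\forall x\,\exists a\,(a\sr A)$. For a choice function $h$, the element $\lambda x,\pi.\pair{hx,\pi}$ realizes $\forall x\,A$.
\item $(ip)$ Define terms $j_A:\tau(A)\to\tau(N\rhd A)$, which leave the state unchanged, by
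\[
j_Q\,a:=\lambda z.\unit,\qquad j_{B\imp T}\,a:=\lambda z.a(p_1z),\qquad j_{\forall xT}\,a:=\lambda x.\lambda z.ax,
\]
and componentwise for $\wedge$, $\vee$ and $\exists$. By induction on $A$, the result of $j_A\,a$ realizes $N\rhd A$ if $a\sr A$, and also for arbitrary $a$ if $N$ has no realizer. Let $e_1(u)$, $e_2(v)$ and $e_3(w)$ realize the premises, where $u,v,w$ stand for the additional hypotheses. Take
\[
\bigl(\lambda a.\,\ite{\beta}{(\lambda v.e_2)(j_A\,a)}{e_3(\dflt)}\bigr)\;e_1(\dflt).
\]
Suppose that $e_1(\dflt)$, started in a state satisfying $\alpha$, returns $\pair{a,\pi_1}$. If $N$ has a realizer then $\dflt$ is one, so $a\sr A$ and $\beta$ holds at $\pi_1$. Hence $j_A\,a$ realizes $N\rhd A$ in any case, and if $\beta$ holds at $\pi_1$ then $e_2$ gives a correct result. Otherwise $N$ has no realizer, so $\dflt$ realizes $\neg N$ and $e_3$ gives a correct result.\qedhere
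\end{itemize}
\end{proof}

\section{Classical reasoning in $\mlp$}\label{sec:classical}

Until Section \ref{sec:arith}, derivations are in $\mlp+\Delta$. We write $\Gamma\Vdash A$ for $\Gamma\vdash\hr{\top}{A}{\top}$. By specialising Figure \ref{fig:sl}, $\Vdash$ is closed under the intuitionistic rules for $\wedge,\vee,\to,\bot,\exists,\forall$. We write $\Gamma\pure A$, and call $A$ \emph{purely} derivable, if $\Gamma\vdash\hr{\eps}{A}{\eps}$ for every state formula $\eps$. We use $cons$ silently.

\begin{lem}\label{lem:derived}
\begin{enumerate}
\item (Cut) If $\Gamma\vdash\hr{\alpha}{A}{\beta}$ and $\Gamma,A\vdash\hr{\beta}{C}{\gamma}$, then $\Gamma\vdash\hr{\alpha}{C}{\gamma}$.
\item If $\Gamma,\Diamond\alpha\vdash\hr{\alpha}{A}{\beta}$, then $\Gamma\vdash\hr{\alpha}{A}{\beta}$.
\item If $\Gamma\vdash\hr{\alpha}{A}{\beta}$, then $\Gamma,\Diamond\alpha\Vdash\neg\neg(A\wedge\Diamond\beta)$.
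\item If $\Gamma,\Diamond\alpha\Vdash A\wedge\jmp\beta$, then $\Gamma\vdash\hr{\alpha}{A}{\beta}$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is ${\imp}I$ followed by ${\imp}E$, and (2) is a cut with $(wit)$. For (3), $(wit)$ gives $\Gamma\vdash\hr{\alpha}{A\wedge\Diamond\beta}{\beta}$. So $\Gamma,\neg(A\wedge\Diamond\beta)\vdash\hr{\alpha}{\bot}{\top}$, and by ${\imp}I$ this context proves the formula of which $\Diamond\alpha$ is the negation. For (4), use (2), derive $A\wedge\jmp\beta$, and apply ${\imp}E$ to $\jmp\beta$.
\end{proof}

\begin{prop}\label{prop:classical}
If $\Gamma\models A$ then $\Gamma\Vdash\neg\neg A$.
\end{prop}
\begin{proof}
Write $\Gamma\vdash_cA$ for $\Gamma\Vdash\neg\neg A$. As in Glivenko's theorem, $\vdash_c$ is closed under the classical rules for $\wedge,\vee,\to,\bot,\exists,\forall$, the case of $\forall$-introduction being $(dns)$. Moreover, the following pairs are interderivable for $\vdash_c$:
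\begin{equation}\label{eq:unfold}
\begin{aligned}
B\imp\hr{\alpha}{C}{\beta}\quad&\text{and}\quad B\to(\Diamond\alpha\to C\wedge\Diamond\beta),\\
\forall x\,\hr{\alpha}{C}{\beta}\quad&\text{and}\quad\forall x\,(\Diamond\alpha\to C\wedge\Diamond\beta).
\end{aligned}
\end{equation}
From left to right, use ${\imp}E$ or $\forall E$ and then Lemma \ref{lem:derived}(3). From right to left, use $(jump)$ to replace $\Diamond\beta$ by $\jmp\beta$, then Lemma \ref{lem:derived}(4), and then ${\imp}I$ or $\forall I$.

Suppose that $\Gamma\nvdash_cA$. Henkin's construction gives a maximal $\vdash_c$-consistent set $\Sigma\supseteq\Gamma\cup\{\neg A\}$ in which every existential formula has a variable as a witness. It contains all instances of $\Delta_S$. Let $I:=\{\alpha:\Diamond\alpha\notin\Sigma\}$. Then $\top\notin I$ by $(wit)$. By Lemma \ref{lem:derived}(3), $I$ is downward closed under $\vdash_H$, and it contains $\bot$ because of $(abs)$. It is also closed under $\vee$, since $(wit)$ and $cond$ give $\neg\Diamond\alpha,\neg\Diamond\beta\vdash\hr{\alpha\vee\beta}{\bot}{\top}$.

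Let $D$ be the set of first-order terms, and let $P(\vec t\,)$ hold iff it lies in $\Sigma$. Let $S$ be the set of valuations of the atomic state formulas that satisfy no member of $I$. If $\alpha\notin I$, then $\{\alpha\}\cup\{\neg\beta:\beta\in I\}$ is finitely satisfiable, and hence satisfiable. Therefore
\[
\Diamond\alpha\in\Sigma\iff\text{some }s\in S\text{ satisfies }\alpha .
\]
In particular $S\neq\emptyset$. All instances of $\Delta_H$ hold at all states, as their negations lie in $I$. By induction on the number of main connectives, using (\ref{eq:unfold}), a formula is true under the identity assignment iff it lies in $\Sigma$. So we have a model in which $\Gamma$ is true and $A$ is false.
\end{proof}

\begin{cor}\label{cor:pure}
\begin{enumerate}
\item If $A$ is atomic or a negation and $\Gamma\models A$, then $\Gamma\pure A$.
\item If $\Gamma\models\neg\Diamond(\delta\wedge\neg\gamma)$, then $\Gamma\vdash\hr{\delta}{\top}{\gamma}$.
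\end{enumerate}
\end{cor}
\begin{proof}
If $\Gamma\models\neg B$ then $\Gamma,B\Vdash\bot$, so $\Gamma\pure\neg B$ by ${\imp}I$. For an atom $Q$, apply this to $\neg\neg Q$ and use $(stab)$. For (2), split on $\gamma$ by $cond$. In the branch for $\neg\gamma$ we may assume $\Diamond(\delta\wedge\neg\gamma)$ by Lemma \ref{lem:derived}(2), and then $\bot$ follows from (1).
\end{proof}

\section{Symbolic execution of terms of $\mt$}\label{sec:symbolic}

\subsection{An operational semantics}
We add to $\mt$ a constant $\pair{N,F}$ of type $\tau(F)$ for each negation $N$ and function formula $F$. We call it a \emph{head} with \emph{guard} $N$. It stands for an unknown function that realizes $F$ provided $N$ is true. We put $\one:=\neg\bot$ and $\zero:=\neg\top$.

A \emph{program} is a term, possibly with heads, whose free variables all have type $D$. We regard first-order terms $t$ as primitive programs of type $D$. We also replace each $\dflt_X$ by a closed value with the same denotation. Values and evaluation contexts are given by
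\begin{align*}
v&::=t\mid\unit\mid v\circ v\mid\iota_iv\mid\lambda x.e\mid f\mid c_F\mid\pair{N,F},\\
E&::=[\,]\mid E\circ e\mid v\circ E\mid p_iE\mid\iota_iE\mid\elim\,E\,e\,e\mid E\,e\mid v\,E,
\end{align*}
and the \emph{redexes} $r\leadsto r'$ are
\begin{gather*}
(\lambda x.e)v\leadsto e[v/x],\qquad p_i(v_0\circ v_1)\leadsto v_i,\qquad\elim\,(\iota_iv)\,e_0\,e_1\leadsto e_i\,v,\\
f(t_1\circ\dots\circ t_n)\leadsto f(t_1,\ldots,t_n),\qquad c_F(t_1\circ\dots\circ t_n)\leadsto\pair{\one,F[\vec t/\vec x]}.
\end{gather*}
A \emph{pattern} is a value built from first-order terms, $\unit$ and heads by means of $\circ$ and $\iota_i$. The \emph{function components} of a value are the values of function type reached from it through $\circ$ and $\iota_i$. Every program has exactly one of four forms, and we define its \emph{children} accordingly, with $p$ ranging over all patterns of the appropriate type:
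\begin{itemize}
\item a value has the children $w\,p$, for $w$ one of its function components;
\item $E[r]$ has the child $E[r']$;
\item $E[\ite{\alpha}{e_0}{e_1}]$ has the children $E[e_0]$ and $E[e_1]$;
\item a \emph{call} $E[\pair{N,F}\,v]$ has the children $v$ and $E[p]$.
\end{itemize}

\begin{lem}[Induction on children]\label{lem:wf}
Let $G$ be a set of programs that contains a program whenever it contains all of its children. Then $G$ contains every program.
\end{lem}
\begin{proof}
We define sets $R_X$ of values of type $X$. Let $R_X^\perp$ consist of the contexts $E$ with $E[v]\in G$ for all $v\in R_X$. Let $R_X^{\perp\perp}$ consist of the programs $e$ with $E[e]\in G$ for all $E\in R_X^\perp$. At the types $D$ and $\com$ all values lie in $R$, at products and sums $R$ is defined componentwise, and $w\in R_{X\to Y}$ iff $w\,v\in R_Y^{\perp\perp}$ for all $v\in R_X$.

We show by induction on $X$ that (a) every pattern of type $X$ lies in $R_X$, and (b) all children of members of $R_X$ lie in $G$. Note that (b) gives $R_X\subseteq G$, and so $R_X^{\perp\perp}\subseteq G$ by taking the empty context. Only a type $X\to Y$ needs an argument. For (a), let $H$ be a head, $v\in R_X$ and $E\in R_Y^\perp$. The children of $E[H\,v]$ lie in $G$ by (b) for $X$ and (a) for $Y$, so $E[H\,v]\in G$. For (b), if $w\in R_{X\to Y}$ then $w\,p\in R_Y^{\perp\perp}\subseteq G$ by (a) for $X$ and (b) for $Y$.

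The following are immediate from the definitions. First, $R_X\subseteq R_X^{\perp\perp}$. Second, $R_X^{\perp\perp}$ contains a redex if it contains its reduct, and a conditional if it contains both branches. Third, if $e\in R_X^{\perp\perp}$ and $E[v]\in R_Y^{\perp\perp}$ for all $v\in R_X$, then $E[e]\in R_Y^{\perp\perp}$.

Induction on the term $e:X$ now gives $e[\vec v/\vec z]\in R_X^{\perp\perp}$ whenever the values $\vec v$ substituted for its free variables lie in $R$. Indeed, the third fact reduces each compound term to the case where the subterms in evaluation position are values in $R$, and then the first two facts, (a) and the definition of $R$ apply. In particular every program lies in some $R_X^{\perp\perp}\subseteq G$.
\end{proof}

\subsection{Leaves and patterns}
To treat both kinds of function formula together, we use a dummy formula $\mathbf D$ of type $D$. It is realized by every element, and is read as $\top$ in derivations. We put
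\[
\inp(A\imp T):=A,\quad\out(A\imp T,v):=T,\qquad\inp(\forall x\,T):=\mathbf D,\quad\out(\forall x\,T,t):=T[t/x].
\]
For a value $v$ of type $\tau(A)$, the \emph{leaves} of $v:A$ are pairs $(w,L)$, defined as follows. If $A$ is atomic or a function formula, the only leaf is $(v,A)$. The leaves of $v_0\circ v_1:A_0\wedge A_1$ are those of $v_0:A_0$ and of $v_1:A_1$. The leaves of $\iota_iv:A_0\vee A_1$ are those of $v:A_i$. The leaves of $t\circ v:\exists x\,A$ are those of $v:A[t/x]$, and $t:\mathbf D$ has none. We write $A|v$ for the set of formulas $L$ in these leaves.

An \emph{$N$-pattern for $A$} is a pattern $p$ such that each leaf of $p:A$ with a function formula $F$ is $(\pair{N,F},F)$. It is \emph{fresh} if its terms of type $D$ are distinct new variables. Up to renaming there are finitely many fresh $N$-patterns for $A$, and at least one. Every $N$-pattern is an instance of one of them.

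\begin{lem}\label{lem:patterns}
\begin{enumerate}
\item If $\Gamma\pure L$ for all $L\in A|v$, then $\Gamma\pure A$.
\item If $\Gamma,A|p\vdash T$ for all fresh $N$-patterns $p$ for $A$, then $\Gamma,A\vdash T$. If instead $\Gamma,\{N\rhd L:L\in A|p\}\vdash T$ for all such $p$, then $\Gamma,N\rhd A\vdash T$.
\item $N\rhd L,N\models L$ for $L$ atomic or a function formula. In the latter case $N\rhd L,N\pure L$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), apply $\wedge I$, $\vee I$ and $\exists I$. For (2), decompose the hypothesis by $\wedge E$, $\vee E$, $\exists E$ and cut, recalling that $\rhd$ commutes with these connectives. For (3), the truth condition is immediate. The pure derivation applies ${\imp}I$ or $\forall I$, and then calls $N\rhd L$ with the hypothesis $N$ as its additional argument.
\end{proof}

\section{The characterisation theorem}\label{sec:complete}

We can now state our main result.

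\begin{thm}[Characterisation]\label{thm:main}
For any theory $\Delta$ and any sequent $\sigma$, the following are equivalent:
\begin{enumerate}
\item $\sigma$ is derivable in $\mlp+\Delta$;
\item some term of $\mt$ realizes $\sigma$, provably in $S^\omega_c+\Lambda_\Delta$;
\item some term of $\mt$ realizes $\sigma$ in every model of $\Delta$.
\end{enumerate}
\end{thm}

We have already proved that (1) implies (2), and (2) implies (3) because a model with an implementation satisfies $S^\omega_c+\Lambda_\Delta$. For the remaining implication we introduce a notion of refutation for programs. We show that refuted programs are incorrect, and that irrefutable programs yield derivations.

\subsection{Refutations}
A \emph{judgment} has the form $v:A$ or $e:\hr{\delta}{A}{\gamma}$, where the value $v$ or program $e$ has type $\tau(A)$. A judgment \emph{over a model $M$} is a closed judgment with parameters from $D$. In such judgments we identify closed first-order terms with their values, and each guard with $\one$ or $\zero$ according to its truth value. An assignment turns any judgment into one over $M$. This preserves the form of its program and commutes with reduction.

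\begin{defi}\label{def:ref}
The \emph{refutable} judgments over $M$ form the least set closed under the following clauses. Here $T=\hr{\delta}{C}{\gamma}$, and $T_\eps:=\hr{\eps}{C}{\gamma}$.
\begin{itemize}
\item[(R1)] $v:A$ is refutable if it has a leaf $(w,L)$ of one of two kinds. Either $L$ is atomic and false, or $L$ is a function formula and there is a $\one$-pattern $p$ for $\inp(L)$ such that all of $\inp(L)|p$ is true and $w\,p:\out(L,p)$ is refutable.
\item[(R2)] $v:T$ is refutable if $\Diamond(\delta\wedge\neg\gamma)$ is true, or if $\Diamond\delta$ is true and $v:C$ is refutable.
\item[(R3)] $E[r]:T$ is refutable if $E[r']:T$ is.
\item[(R4)] $E[\ite{\alpha}{e_0}{e_1}]:T$ is refutable if $E[e_0]:T_{\delta\wedge\alpha}$ or $E[e_1]:T_{\delta\wedge\neg\alpha}$ is.
\item[(R5)] Let $\out(F,v)=\hr{\alpha}{B}{\beta}$. Then $E[\pair{b,F}\,v]:T$ is refutable in each of two cases.
\begin{itemize}
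\item[(a)] $\Diamond\delta$ is true, and for some $\one$-pattern $p$ for $B$, all of $B|p$ is true and $E[p]:T_\beta$ is refutable.
\item[(b)] The call is \emph{unprotected}, and for some $\zero$-pattern $p$ for $B$, either $E[p]:T_\beta$ or $E[p]:T_{\neg\beta}$ is refutable.
\end{itemize}
The call is unprotected if $\Diamond(\delta\wedge\neg\alpha)$ is true, or if $\Diamond\delta$ is true and either $b=\zero$ or $v:\inp(F)$ is refutable.
\end{itemize}
\end{defi}

In (a) the environment gives an answer that its specification allows. In (b) it is not bound by its specification, and may answer as it likes.

\begin{lem}\label{lem:definable}
For each judgment $J$ there is a negation $\Ok(J)$ which, in any model and under any assignment, is true iff the instance of $J$ is not refutable.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:wf} to the program in $J$, treating $v:A$ before $v:T$. A judgment is refutable iff the clause for its form applies. In that clause, quantification over patterns amounts to a finite disjunction over fresh patterns, with their variables existentially quantified. The remaining conditions are Boolean combinations of formulas $\Diamond\eps$, leaf formulas, guards, and refutability of judgments already treated. So refutability is defined by a main formula, and we let $\Ok(J)$ be its negation.
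\end{proof}

\subsection{A most general environment}
Given a model $M$, an \emph{instruction} is a pair $(p,s')$ of a pattern over $M$ and a state $s'\in S$. Let $M^*$ be like $M$, except that its states are pairs $(s,\xi)$ with $s\in S$ and $\xi$ a finite list of instructions. State predicates depend only on $s$. The same main formulas are true in $M$ and in $M^*$, so $M^*$ is a model.

For each function formula $F$ over $M$ we define elements $g_F^\zero$ and $g_F^\one$ of $[\tau(F)]$ in $M^*$, by recursion on the number of main connectives of $F$. The head $\pair{b,F}$ will denote $g^b_F$, and we write $|v|$ for the element denoted by a value $v$. Take an argument $a$ and a state $\pi$, and let $\out(F,a)=\hr{\alpha}{B}{\beta}$.
\begin{itemize}
\item If $\pi=(s,(p,s')::\xi)$, where $p$ is a $\zero$- or $\one$-pattern for $B$, then $g^\zero_F\,a\,\pi:=\pair{|p|,(s',\xi)}$. The heads of $p$ carry smaller formulas than $F$, so $|p|$ is already defined. For other $\pi$ the result is arbitrary.
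\item $g^\one_F\,a\,\pi:=g^\zero_F\,a\,\pi$, with one exception. Suppose that $F$ is true, $a\sr\inp(F)$ and $\alpha$ holds at $\pi$, but $g^\zero_F\,a\,\pi$ is not correct for $\out(F,a)$. Then $g^\one_F\,a\,\pi$ is some correct pair, which exists by Lemma \ref{lem:truth}.
\end{itemize}
Thus $g_F^\one$ realizes $F$ whenever $F$ is true. In particular, $k_F(\vec d\,):=g^\one_{F[\vec d/\vec x]}$ is an implementation in $M^*$. With this implementation, reduction preserves denotations.

\begin{lem}\label{lem:generic}
If $v:A$ is refutable over $M$, then $|v|$ does not realize $A$ in $M^*$. If $e:T$ is refutable over $M$, then $[e]$ does not realize $T$ in $M^*$.
\end{lem}
\begin{proof}
Observe that $|v|\sr A$ iff $|w|\sr L$ for every leaf $(w,L)$ of $v:A$. In particular, if $p$ is a $\one$-pattern for $A$ and all of $A|p$ is true, then $|p|\sr A$. We now use induction on Definition \ref{def:ref}.
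\begin{itemize}
\item (R1) A false atom has no realizer. In the other case $|p|\sr\inp(L)$, while $[w\,p]=|w|\,|p|$ does not realize $\out(L,p)$. So $|w|$ does not realize $L$.
\item (R2) We have $[v]\pi=\pair{|v|,\pi}$. Take $\pi$ satisfying $\delta\wedge\neg\gamma$ or $\delta$ respectively.
\item (R3), (R4) The induction hypothesis gives a state at which the child fails. At this state the program has the same result as the child.
\item (R5) The induction hypothesis gives a state $(s',\xi)$ at which $E[p]$ returns a pair that is not correct for $T$. In case (a), $s'$ satisfies $\beta$. It suffices to find $s$ satisfying $\delta$ such that
\[
g_F^b\,|v|\,(s,(p,s')::\xi)=\pair{|p|,(s',\xi)},
\]
for then the whole program returns the same incorrect pair from the state $(s,(p,s')::\xi)$. So we must avoid the exception in the definition of $g^\one_F$. In case (a) the displayed answer is correct, and any $s$ satisfying $\delta$ will do. In case (b), take $s$ satisfying $\delta\wedge\neg\alpha$ if there is one. Otherwise take any $s$ satisfying $\delta$. Then either $b=\zero$, or $|v|$ does not realize $\inp(F)$ by the induction hypothesis.\qedhere
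\end{itemize}
\end{proof}

\subsection{From programs to derivations}
We call a head $\pair{N,F}$ \emph{available} in $\Gamma$ if $\Gamma,N\pure F$.

\begin{lem}\label{lem:derive}
Suppose that $\Gamma\models\Ok(J)$, and that all heads in the program of $J$ are available in $\Gamma$. If $J$ is $v:A$ then $\Gamma\pure A$. If $J$ is $e:T$ then $\Gamma\vdash T$.
\end{lem}
\begin{proof}
We apply Lemma \ref{lem:wf} to the program in $J$, for all $\Gamma$ and $J$ at once, treating $v:A$ before $v:T$. Let $T=\hr{\delta}{C}{\gamma}$.
\begin{itemize}
\item ($v:A$) By Lemma \ref{lem:patterns}(1) it suffices to derive $L$ purely for each leaf $(w,L)$. If $L$ is atomic, then $\Gamma\models L$ by (R1), and Corollary \ref{cor:pure}(1) applies. Otherwise let $p$ be a fresh $\one$-pattern for $\inp(L)$, and put $\Gamma':=\Gamma,\inp(L)|p$. The heads of $p$ are available in $\Gamma'$, and $\Gamma'\models\Ok(w\,p:\out(L,p))$ by (R1). So $\Gamma'\vdash\out(L,p)$. We conclude by $\forall I$, or by Lemma \ref{lem:patterns}(2) and ${\imp}I$.

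\item ($v:T$) By (R2), $\Gamma,\Diamond\delta\models\Ok(v:C)$. The previous case and Lemma \ref{lem:derived}(2) give $\Gamma\vdash\hr{\delta}{C}{\delta}$. Also $\Gamma\models\neg\Diamond(\delta\wedge\neg\gamma)$ by (R2), so Corollary \ref{cor:pure}(2) changes the postcondition to $\gamma$.

\item (Redex) Use (R3). A new head can only be $\pair{\one,F}$ for an instance $F$ of $\Delta_S$, and this is available.

\item (Conditional) Use (R4) and $cond$.

\item (Call) Let the program be $E[\pair{N_0,F}\,v]$, with $\out(F,v)=\hr{\alpha}{B}{\beta}$. By $cond$ it suffices to derive $T_{\delta'}$ in the following two cases, in each of which we choose a guard $N$:
\[
\delta':=\delta\wedge\alpha,\ \ N:=\neg\neg\bigl(N_0\wedge\Ok(v:\inp(F))\bigr);\qquad\quad\delta':=\delta\wedge\neg\alpha,\ \ N:=\zero .
\]
By Lemma \ref{lem:derived}(2) we may work in the context $\Gamma':=\Gamma,\Diamond\delta'$. In both cases the call is unprotected whenever $\Gamma'$ is true and $N$ is false. So (R5) gives, for each fresh $N$-pattern $p$ for $B$,
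\begin{align}
\Gamma',N,B|p&\models\Ok(E[p]:T_\beta),\label{eq:good}\\
\Gamma',\neg N&\models\Ok(E[p]:T_\beta)\wedge\Ok(E[p]:T_{\neg\beta}).\label{eq:bad}
\end{align}
We apply $(ip)$, and must derive its three premises.

The first is $\Gamma',N\vdash\hr{\delta'}{B}{\beta}$. If $N=\zero$, this holds by $\bot E$. Otherwise $\Gamma',N\pure N_0$ by Corollary \ref{cor:pure}(1), and so $\Gamma',N\pure F$ by availability. Moreover $\Gamma',N\pure\inp(F)$, by the induction hypothesis for the child $v$. As $\delta'\vdash_H\alpha$, we can apply ${\imp}E$ or $\forall E$.

The second is $\Gamma',N\rhd B\vdash T_\beta$. By Lemma \ref{lem:patterns}(2) it suffices to derive $T_\beta$ from $\Gamma'':=\Gamma',\{N\rhd L:L\in B|p\}$ for each $p$. By Lemma \ref{lem:patterns}(3), the heads of $p$ are available in $\Gamma''$, and $\Gamma'',N$ entails all of $B|p$. So $\Gamma''\models\Ok(E[p]:T_\beta)$, by (\ref{eq:good}) when $N$ is true and by (\ref{eq:bad}) when it is false. The induction hypothesis applies.

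The third is $\Gamma',\neg N\vdash T_{\neg\beta}$. Take any $p$. Its heads are available in $\Gamma',\neg N$ by $\bot E$, so (\ref{eq:bad}) and the induction hypothesis give the premise.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It remains to show that (3) implies (1). Let $e$ realize $A_1,\ldots,A_n\vdash T$ in every model, and put $F:=(A_1\wedge\dots\wedge A_n\imp T)$, with $\top$ for the empty conjunction. Let $w$ be the abstraction that binds $z_1,\ldots,z_n$ to the components of its argument and then runs $e$. This value contains no heads, and it realizes $F$ in every model under every assignment. In particular it does so in every $M^*$. By Lemma \ref{lem:generic}, no instance of $w:F$ is refutable, that is, $\models\Ok(w:F)$. Lemma \ref{lem:derive} gives $\pure F$, and the sequent follows by $\wedge I$ and ${\imp}E$.
\end{proof}

\subsection{Independence of the new principles}

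\begin{prop}\label{prop:indep}
Let $\Delta$ be empty, and let the signature contain a nullary state predicate, three nullary predicates and a unary predicate. If any one of the six principles is removed from $\mlp$, then some realizable sequent is no longer derivable.
\end{prop}
\begin{proof}
For each principle we give an interpretation in which it fails, while $\ml$ and the other five are sound.
\begin{itemize}
\item $(abs)$ Erase all state formulas. Everything else becomes classically valid, since $N\rhd A$ becomes equivalent to $N\to A$. But $(abs)$ becomes $\vdash\bot$.
\item $(jump)$ Allow only functions that leave the state unchanged. The other cases of Theorem \ref{thm:sound} go through. If $q$ holds at some states but not all, then $\Diamond q$ has a realizer and $\jmp q$ has none.
\item $(dns)$ Take one state and $D=\mathbb N$, with computable function symbols and empty state predicates, and interpret types by the hereditarily effective operations \cite{Tro73}. The other cases of Theorem \ref{thm:sound} use no choice. If $P$ is undecidable, then $\forall x\,\neg\neg(P(x)\vee\neg P(x))$ has a realizer and $\forall x\,(P(x)\vee\neg P(x))$ has none.
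\end{itemize}
For the other three, take a finite Kripke model with constant domain, in which each world $w$ has a nonempty set $S_w$ of states. Say that $\hr{\alpha}{A}{\beta}$ holds at $w$ if either no state in $S_w$ satisfies $\alpha$, or $A$ is forced at $w$ and some state in $S_w$ satisfies $\beta$. As usual, $\imp$ and $\forall$ range over all later worlds. A sequent is valid if its triple holds wherever its context is forced.

The rules of $\ml$ and $(abs)$ are valid. So are $(jump)$ and $(dns)$, because negations are determined by the maximal worlds, where forcing is classical truth. If $S_w$ is constant, then $(wit)$ is valid. On a two-element chain $(ip)$ is valid. Indeed, there either $N$ or $\neg N$ is forced everywhere. In the first case $A$ implies $N\rhd A$, and we use the first two premises. In the second case $N\rhd A$ is forced, and we use the second or third premise according to whether $S_w$ has a state satisfying $\beta$.
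\begin{itemize}
\item $(stab)$ Take a two-element chain with one state, and an atom forced only at the top.
\item $(wit)$ Take a two-element chain with constant atoms, in which only the root has a state satisfying $q$.
\item $(ip)$ Take one state, and a root forcing no predicate, with three successors forcing only $P_1$, $P_2$ and $P_3$ respectively. The root refutes $\neg P_1\to P_2\vee P_3\Vdash(\neg P_1\to P_2)\vee(\neg P_1\to P_3)$, which is derivable by $(ip)$.\qedhere
\end{itemize}
\end{proof}

\section{An extension to arithmetic}\label{sec:arith}

Powell's stateful arithmetic $\ma$ \cite[Section 6]{Pow24} adds to $\ml$ equality, the primitive recursive functions and their axioms, a while rule, and the rules
\[
\frac{\hr{\alpha}{s=t}{\beta}\quad\hr{\beta}{A(s)}{\gamma(s)}}{\hr{\alpha}{A(t)}{\gamma(t)}}\,ext\qquad
\frac{\hr{\alpha}{A(0)}{\beta(0)}\quad A(x)\vdash\hr{\beta(x)}{A(x+1)}{\beta(x+1)}}{\hr{\gamma}{\forall x\,\hr{\alpha}{A(x)}{\beta(x)}}{\gamma}}\,ind,
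\]
with $x$ not free in the context. The calculus $\mt_N$ adds to $\mt$ recursors in all types and controlled while loops. Theorem \ref{thm:powell} extends to $\ma$ and $\mt_N$ \cite[Theorem 6.3]{Pow24}. We now prove the converse in this setting. Executions are no longer finitely branching, so the induction of Lemma \ref{lem:derive} has to be carried out inside the logic.

\subsection{The system $\map$}
We allow further ordinary predicates, and assume that there are finitely many state predicates. A model is \emph{standard} if $D=\mathbb N$, and equality and the function symbols have their usual meaning. In this section $\models$ refers to standard models.

Fix a primitive recursive enumeration of the state formulas whose arguments are numerals. We add one unary state predicate $\tr$. In a standard model, $\tr(n)$ is to hold at a state iff the $n$-th formula does. For each state formula $\eps$, possibly containing $\tr$, there is a term $\code{\eps}$ such that $\eps$ and $\tr(\code{\eps})$ are equivalent in all standard models.

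The system $\map+\Delta$ is $\ma+\Delta$ in this language, together with Figure \ref{fig:plus} and the axioms
\[
(neg)\qquad\Gamma\vdash\hr{\eps}{N}{\eps}\quad\text{for each negation $N$ with }\models N .
\]
Some such oracle is unavoidable. A true negation is realized by $\dflt$, and already for empty $\Delta$ the true negations are not recursively enumerable.

\begin{thm}\label{thm:arith}
Let $\Delta$ and the sequent $\sigma$ not mention $\tr$. Then $\sigma$ is derivable in $\map+\Delta$ if and only if some term of $\mt_N$, not mentioning $\tr$, realizes $\sigma$ in every standard model of $\Delta$.
\end{thm}

Soundness follows from Powell's theorem for $\ma$ and the proof of Theorem \ref{thm:sound}, with $\dflt$ realizing $(neg)$. The extracted term may test $\tr(n)$. We replace such a test by a recursion that tests each atom of the $n$-th formula and then computes its truth value. This leaves the state unchanged. The rest of the section proves completeness.

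\subsection{Arithmetic that preserves the state}
If $\Gamma\models A$, then $\neg(\bigwedge\Gamma\wedge\neg A)$ is an instance of $(neg)$. So Proposition \ref{prop:classical} and Corollary \ref{cor:pure} hold for $\map+\Delta$ and the new meaning of $\models$. In particular, $\eps$ and $\tr(\code{\eps})$ are interchangeable as pre- and postconditions. It follows by substitution that $\Gamma\pure A$ iff $\Gamma\vdash\hr{\tr(d)}{A}{\tr(d)}$ for a fresh variable $d$. With $d$ fresh, we define
\begin{align*}
A\pimp B&:=\forall d\,\hr{\tr(d)}{A\imp\hr{\tr(d)}{B}{\tr(d)}}{\tr(d)},\\
\Pi x\,A&:=\forall d\,\hr{\tr(d)}{\forall x\,\hr{\tr(d)}{A}{\tr(d)}}{\tr(d)}.
\end{align*}
Let $\ha(G)$ be Heyting arithmetic with a new unary predicate $G$, which may occur in induction formulas.

\begin{lem}\label{lem:ha}
The relation $\pure$ is closed under the rules of intuitionistic arithmetic, for arbitrary main formulas, with $\pimp$ as implication and $\Pi$ as universal quantifier. In particular, a theorem of $\ha(G)$ read in this way is purely derivable when $G$ is replaced by any main formula.
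\end{lem}
\begin{proof}
The rules for $\wedge,\vee,\exists,\bot$ are those of Figure \ref{fig:sl} with all state formulas equal to $\tr(d)$. To introduce $\pimp$ or $\Pi$, apply ${\imp}I$ or $\forall I$ at $\tr(d)$, and generalise over $d$. To eliminate them at $\eps$, instantiate $d$ by $\code{\eps}$. Induction is $ind$ with $\alpha=\beta(x)=\tr(d)$, followed by generalisation over $d$. Substitution of equals is $ext$. The remaining axioms follow from Corollary \ref{cor:pure}(1).
\end{proof}

\subsection{Execution with recursors}
Programs are now closed. The values of type $D$ are the numerals, and $f\,v$ reduces to a numeral. Powell's loop $\mathsf{while}_{\gamma[z]}\,e_1\,e_2\,e_3\,e_4$ has the same denotation as
\[
\bigl(\lambda f,g,h,m.\,(\rec\,h\,(\lambda n,l,y.\,\ite{\gamma[n+1]}{l(f\,n\,y)}{g\,n\,y}))\,m\bigr)\,e_1\,e_2\,e_3\,e_4,
\]
so we need only treat the recursor. We add values $\rec\,e\,v$, contexts $\rec\,e\,E$, and redexes
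\[
(\rec\,e\,v)\,0\leadsto e,\qquad(\rec\,e\,v)(n+1)\leadsto(\lambda a.\,v\,n\,a)\bigl((\rec\,e\,v)\,n\bigr).
\]
These preserve the denotations given in \cite{Pow24}. If $M$ is standard then so is $M^*$, and Definition \ref{def:ref} and Lemma \ref{lem:generic} carry over unchanged.

Suppose that $\sigma$ has a realizer. As in the proof of Theorem \ref{thm:main}, we obtain a value $w(\vec x)$ without heads and a function formula $F(\vec x)$. It suffices to derive $F$ purely, and no numerical instance of $w:F$ is refutable over a standard model.

Let $A_1(\vec y),\ldots,A_m(\vec y)$ list $\mathbf D$ and all subformulas of $F$ and of the axioms whose constants occur in $w$. Here $\vec y$ includes all their variables, with bound variables renamed apart. From now on, programs contain only those constants. All formulas in judgments and heads are numerical instances of the $A_j$, given by an index and a tuple of numbers. Pre- and postconditions are given by their numbers in the enumeration. Guards are \emph{formal} expressions
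\[
g::=\zero\mid\one\mid g\wedge\mathsf{ok}(v:A),
\]
where the heads in $v$ have formal guards built earlier. All these objects are finite and can be coded by numbers. Their forms, their components and the child relation are primitive recursive. Let $\mathrm{Closed}(G)$ say that $G$ holds of a program whenever it holds of all its children.

\begin{lem}\label{lem:formal}
$\ha(G)$ proves $\mathrm{Closed}(G)\to\forall\vec x\,G(\code{w(\vec x)})$.
\end{lem}
\begin{proof}
The proof of Lemma \ref{lem:wf} does not depend on how heads are labelled, and it needs one new case. If $e\in R_X^{\perp\perp}$ and $v\in R_{D\to X\to X}$, then $(\rec\,e\,v)\,n\in R_X^{\perp\perp}$, by induction on $n$ and the three facts in that proof. For the fixed term $w$, the sets $R_X$, $R_X^\perp$ and $R_X^{\perp\perp}$ are needed only for the finitely many types of its subterms and their components. Each is first-order definable from $G$. The inductions on types and on terms thus unfold into finitely many steps, each of which is intuitionistically valid.
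\end{proof}

In a standard model, a formal guard has a truth value, defined by recursion: $g\wedge\mathsf{ok}(J)$ is true iff $g$ is true and $J$ is not refutable once its guards are replaced by their truth values.

\begin{lem}\label{lem:arithdef}
There are negations $\On(g)$ and $\Ok(u)$ which say, in every standard model, that $g$ codes a true guard, and that $u$ codes a judgment that is not refutable.
\end{lem}
\begin{proof}
A judgment with guards in $\{\zero,\one\}$ is refutable iff some number codes a finite tree of applications of (R1)--(R5), ending in that judgment, whose side conditions are all true. Each side condition is $A_j(\vec n)$, $\neg A_j(\vec n)$ or $\Diamond\tr(n)$. As there are finitely many $j$, this is expressed by a main formula. The truth values of the guards occurring hereditarily in $g$ or $u$ form a finite table. It is the unique table that obeys the recursion above, and the recursion is expressible by what we have just shown. We quantify over this table and prefix $\neg\neg$.
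\end{proof}

\subsection{The completeness proof}
Let $\mathrm{occ}_j(z,g,\vec y)$ be an equation saying that the head $\pair{g,A_j(\vec y)}$ occurs in the program $z$. The statement of Lemma \ref{lem:derive} for $z$ can now be written as a formula $G(z)$:
\begin{align*}
\Env(z)&:=\textstyle\bigwedge_j\Pi g,\vec y\,\bigl(\mathrm{occ}_j(z,g,\vec y)\wedge\On(g)\pimp A_j(\vec y)\bigr),\\
\mathrm{Val}_j(z)&:=\Pi\vec y\,\bigl(\Ok(z:A_j(\vec y))\pimp A_j(\vec y)\bigr),\\
\mathrm{Run}_j(z)&:=\Pi\vec y,d,d'\,\bigl(\Ok(z:\hr{d}{A_j(\vec y)}{d'})\pimp(\top\imp\hr{\tr(d)}{A_j(\vec y)}{\tr(d')})\bigr),\\
G(z)&:=\Env(z)\pimp\textstyle\bigwedge_j(\mathrm{Val}_j(z)\wedge\mathrm{Run}_j(z)).
\end{align*}
The arguments of $\Ok$ are the terms that compute the codes of the indicated judgments.

\begin{lem}\label{lem:closed}
$\pure\mathrm{Closed}(G)$.
\end{lem}
\begin{proof}
Let $z$ be a variable. We assume that it codes a program, that $G$ holds of all its children, and $\Env(z)$. We follow the proof of Lemma \ref{lem:derive}, using three observations. All the auxiliary reasoning is pure by Lemma \ref{lem:ha}, so it never disturbs a precondition.

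First, the form of $z$, the index of the head that it calls, and the choice of injections in a value of a given type range over finite sets and are primitive recursive in $z$. So we can distinguish these cases by $\vee E$. In each case the components of $z$ are given by terms in $z$, and the leaves and fresh patterns involved form an explicit finite list. The child belonging to a fresh pattern is a term $z'$ in $z$, $\vec y$ and the variables of the pattern.

Second, the required facts about $\Ok$ and $\On$ are instances of (R1)--(R5) and of the recursion for guards. They are consequences of the context in all standard models, so Corollary \ref{cor:pure}(1) derives them purely. The same holds for the fact that $z'$ is a child of $z$.

Third, to use $G(z')$ we need $\Env(z')$. A head of $z'$ occurs in $z$, or is one of the finitely many heads of the new pattern, or has just been produced by some $c_F$. It is decidable which. In the first case we use $\Env(z)$. In the other two cases the head is available for the reason given in Lemma \ref{lem:derive}, and we transfer its formula to $A_j(\vec y)$ by $ext$.

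We now go through the cases.
\begin{itemize}
\item ($\mathrm{Val}_j$) If $z$ is not a value of the right type, the premise $\Ok$ is false. Otherwise the atomic leaves follow from (R1). For a function leaf $L$, apply ${\imp}I$ and Lemma \ref{lem:patterns}(2), or $\forall I$. Let $\out(L,p)=\hr{\alpha}{B}{\beta}$. Then $\mathrm{Run}$ for the child gives $\top\imp\hr{\tr(\code{\alpha})}{B}{\tr(\code{\beta})}$ purely, and calling it yields $\out(L,p)$. Lemma \ref{lem:patterns}(1) concludes.
\end{itemize}
For $\mathrm{Run}_j$, put $C:=A_j(\vec y)$. By ${\imp}I$ we must derive $\hr{\tr(d)}{C}{\tr(d')}$ under the additional assumption $\Ok(z:\hr{d}{C}{d'})$.
\begin{itemize}
\item (Value) Argue as in Lemma \ref{lem:derive}, using $\mathrm{Val}_j(z)$, which has just been derived.
\item (Redex) Use $\mathrm{Run}_j$ for the child, with the same $d$ and $d'$.
\item (Conditional) The test has a code $a$, which is a term in $z$. Split on $\tr(a)$ by $cond$. Use $\mathrm{Run}_j$ for the two children, with preconditions $\code{\tr(d)\wedge\tr(a)}$ and $\code{\tr(d)\wedge\neg\tr(a)}$.
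\item (Call) Here $z$ codes $E[\pair{g,F'}\,v]$, where $F'=A_i(\vec u)$ for a fixed $i$ and terms $\vec u$. So $\out(F',v)$ is an explicit triple $\hr{\alpha}{B}{\beta}$. Split on $\alpha$, and assume $\Diamond\delta'$ for the resulting precondition $\delta'$. Let $g'$ be the term coding $g\wedge\mathsf{ok}(v:\inp(F'))$ in the branch for $\alpha$, and $\zero$ in the other. Apply $(ip)$ with $N:=\On(g')$.

For the first premise, $N$ is absurd in the branch for $\neg\alpha$. In the branch for $\alpha$ it entails $\On(g)$ and $\Ok(v:\inp(F'))$. So $\Env(z)$ gives $F'$ and $\mathrm{Val}$ for $v$ gives $\inp(F')$, both purely, and we apply ${\imp}E$ or $\forall E$.

For the other two premises, let $z'$ code $E[p]$, where the fresh pattern $p$ has guard $g'$. By (\ref{eq:good}) and (\ref{eq:bad}), the context of the second premise entails $\Ok(z':\hr{\code{\beta}}{C}{d'})$ once $N\rhd B$ has been decomposed. The context of the third entails $\Ok(z':\hr{\code{\neg\beta}}{C}{d'})$. In each case $\mathrm{Run}_j(z')$ purely gives a function formula, and calling it yields the premise.\qedhere
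\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:arith}]
By Lemmas \ref{lem:ha}, \ref{lem:formal} and \ref{lem:closed}, we have $\pure G(\code{w(\vec x)})$. As $w$ has no heads, $\Env(\code{w(\vec x)})$ is purely derivable. The negation $\Ok(\code{w(\vec x)}:F(\vec x))$ is true in all standard models, so it is an instance of $(neg)$. The conjunct $\mathrm{Val}_j$ for $F$ now gives $\pure F$, and $\sigma$ follows.
\end{proof}

The completeness proof does not use the while rule. So for sequents without $\tr$, that rule is redundant in $\map$.

\section{Directions for future work}\label{sec:future}

\subsection{Weaker metatheories}
Choice enters Theorem \ref{thm:sound} only through $(dns)$. We do not know whether removing $(dns)$ from $\mlp$ characterises provable realizability in classical $S^\omega$ without choice. Our environment decides whether its argument is a realizer, and so relies on full function spaces. For arithmetic, we leave open whether $\tr$ can be avoided.

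\subsection{Shared implementations}
Our theorems concern programs that work for every implementation of the axioms, which is all that a derivation from the axioms can guarantee. If one command is known to realize both $\hr{\top}{\top}{q}$ and $\hr{\top}{\top}{q'}$, then it realizes $\hr{\top}{\top}{q\wedge q'}$, and this does not follow from the two axioms. It would be interesting to have a characterisation theorem for a logic that can record such sharing, for instance through non-computational quantifiers.

\end{document}
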